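# Anomalous Spreading of Power-Law Wave Packets in an External Potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the decay of the maximum of a wave packet with tail $|x|^{-\alpha}$ moving in $d$ dimensions, either freely or in a smooth positive potential with tail $g|x|^{-\mu}$. We prove that the anomalous free law $t^{-\alpha/2}$ persists for $\mu\ge2$. For $\mu<2$ it fails, however small $g$ is. The maximum is then carried by an expanding caustic and decays with the exponent $(12\alpha+\mu-2)/(12+6\mu)$, as long as this is less than $d/2$. In both anomalous regimes we obtain the leading constant.

---

Quantum states with heavy power-law tails spread in an unusual way. For a free particle on the line, Unnikrishnan [1] and Lillo and Mantegna [2] found that a packet with tail $|x|^{-\alpha}$, $1/2<\alpha<1$, decays at its center as $t^{-\alpha/2}$ instead of $t^{-1/2}$. A logarithm appears at $\alpha=1$ [1,3], and the free evolution of homogeneous data is known in every dimension [4]. With a potential, two related questions have been studied: (a) local decay and survival amplitudes, for finite-range and inverse-square potentials [5] and for slowly decaying ones [6]; and (b) uniform decay of integrable data, for short-range and inverse-square potentials [7] and recently for Coulomb-like ones [8]. An anomalous packet is not integrable, and its maximum need not remain in a bounded region, so these estimates do not determine its decay.

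In this Letter we find the decay exponent of the true maximum in every dimension, for every normalizable tail and every decay rate of a positive potential. The result of [2] is the case $d=1$, $V=0$. To our knowledge, the law we obtain for long-range potentials, including those with a Coulomb tail, is new.

We set $\hbar=2m=1$, $H=-\Delta+V$ on $\mathbb R^d$, and $\langle x\rangle=(1+|x|^2)^{1/2}$. Either $V\equiv0$, which we count as $\mu=\infty$, or $V$ is smooth and, for some $\mu,g>0$,

$$V>0,\qquad |\partial^\beta V|\le C_\beta\langle x\rangle^{-\mu-|\beta|},\qquad \lim_{|x|\to\infty}|x|^\mu V(x)=g. \tag{1}$$

The initial packet is smooth and, for some $\alpha>d/2$ and all unit vectors $\omega$,

$$|\partial^\beta\psi_0|\le C_\beta\langle x\rangle^{-\alpha-|\beta|},\qquad \lim_{r\to\infty}r^\alpha\psi_0(r\omega)=c(\omega),\qquad c\not\equiv0. \tag{2}$$

It may be complex, asymmetric and have zeros. Some control of its derivatives is needed, since a chirped tail can focus even in free space [9]. By the Arzelà–Ascoli theorem, the limits in (1) and (2) hold with all derivatives on rescaled annuli.

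We study

$$M(t)=\sup_x|\psi(x,t)|,\qquad \psi(t)=e^{-itH}\psi_0,$$

as $t\to\infty$. Below, $\|\cdot\|$ is the $L^2$ or operator norm, and $\asymp$ denotes two-sided bounds with positive constants. We prove two results.

**(i)** Let $\mu\ge2$. If $V\equiv0$, put $H_*=-\Delta$. Otherwise let $H_*$ be the Friedrichs extension of $-\Delta+g_*|x|^{-2}$ from $C_c^\infty(\mathbb R^d\setminus\{0\})$, where $g_*=g$ for $\mu=2$ and $g_*=0$ for $\mu>2$. Put $\psi_*(r\omega)=c(\omega)r^{-\alpha}$. *If $\alpha<d$, then*

$$\lim_{t\to\infty}t^{\alpha/2}M(t)=\|\Psi\|_\infty\in(0,\infty),\qquad \Psi=e^{-iH_*}\psi_*. \tag{3}$$

*If $\alpha>d$, then $M(t)\asymp t^{-d/2}$. At $\alpha=d$ the same holds with an additional factor $\log t$ in the upper bound.*

**(ii)** Let $0<\mu<2$ and $b=1+\mu/2$. Define $\xi(s)$ and $j(s)$ by

$$\xi''=\tfrac{\mu}{2}\,\xi^{-\mu-1},\qquad \xi(0)=1,\quad \xi'(0)=0,\qquad j=\xi-bs\xi'. \tag{4}$$

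Here $j(0)=1$, and $j'=-\frac\mu2\xi'-bs\xi''$ is negative for $s>0$ and tends to $-\mu/2$. So $j$ has a unique positive zero $s_*$, which is simple. Put $\xi_*=\xi(s_*)$ and

$$Y(t)=\Big(\frac{2\sqrt g\,t}{s_*}\Big)^{1/b},\qquad K=\frac{\sqrt{2\pi}\,\|\mathrm{Ai}\|_\infty}{\xi_*^{(d-1)/2}\,|j'(s_*)|^{1/6}}\Big(\frac{2}{bs_*}\Big)^{1/3},$$

where $\mathrm{Ai}$ is the Airy function on the real line. *Then*

$$M(t)=\big(K+o(1)\big)\|c\|_\infty\,g^{1/12}\,Y^{-\alpha+(2-\mu)/12}+O(t^{-d/2}). \tag{5}$$

*Moreover,*

$$M(t)\asymp t^{-\min(\gamma,\,d/2)},\qquad \gamma=\frac{12\alpha+\mu-2}{6(2+\mu)}. \tag{6}$$

*The decay is anomalous exactly when*

$$\alpha<\alpha_c=\frac{d(2+\mu)}4+\frac{2-\mu}{12},$$

*and in that case every point of maximum satisfies $|x|/Y(t)\to\xi_*$.*

We begin the proof with the lower bound $M(t)\ge C^{-1}t^{-d/2}$, which holds in all cases. Fix a smooth function $0\le\zeta\le1$ that vanishes for $|x|\le1$ and equals one for $|x|\ge2$. Conservation of energy bounds $\|\nabla\psi\|$, so the time derivative of $\int\zeta(x/R)|\psi|^2dx$ is $O(1/R)$. Hence half of the probability stays in a ball of radius $Ct$, which gives the bound.

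For the upper bounds we need a local decay estimate that is uniform in the energy. We use the commutator method, rescaled at low energy as in [10], and the following theorem of Hunziker, Sigal and Soffer [11]. Let $L$ and $A$ be self-adjoint, and let all iterated commutators of $A$ with $\varphi(L)$ be bounded for $\varphi\in C_c^\infty(\mathbb R)$. Suppose that $\Pi\, i[L,A]\,\Pi\ge\theta\Pi$ with $\theta>0$, where $\Pi$ is the spectral projection of $L$ on an open interval $I$. Then

$$\|\langle A\rangle^{-n}e^{-itL}\varphi(L)\langle A\rangle^{-n}\|\le C\langle t\rangle^{-n}$$

for every $n$ and every $\varphi\in C_c^\infty(I)$.

We take $A=(x\cdot p+p\cdot x)/2$ and verify the hypotheses for $H/E$, uniformly in $E>0$. They are immediate for $V\equiv0$. Otherwise (1) gives

$$i[H,A]=-2\Delta-x\cdot\nabla V\ge2\theta H-C\,1_\Omega$$

for some ball $\Omega$ and some $\theta>0$. The operator $1_\Omega H^{-1/2}$ is compact, by the positivity of $V$ and Rellich's theorem. Also, $H$ has no eigenvalues. Positivity excludes nonpositive ones, and the Kato–Agmon–Simon theorem [12] excludes positive ones because $V$ and $x\cdot\nabla V$ vanish at infinity.

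Every spectral measure of $H$ therefore has a uniformly continuous distribution function in the variable $\log E$. If $\Pi$ projects on $(E,(1+\eta)E)$, compactness gives $\sup_E\|1_\Omega H^{-1/2}\Pi\|\to0$ as $\eta\to0$. Thus $\Pi\, i[H,A]\,\Pi\ge\theta E\,\Pi$ for one $\eta>0$ and all $E$.

Next, dilations transform $H$ into $H(s)=-e^{-2s}\Delta+V(e^sx)$. For $|s|\le1$ this form is comparable to $H$, and its $s$-derivatives are bounded by multiples of $H$. Differentiating the resolvent in the Helffer–Sjöstrand formula then bounds the commutators of $A$ with $\varphi(H/E)$ independently of $E$.

Applying the theorem to the direct sum of the operators $H/E$, over an arbitrary sequence of energies, shows that its constant is uniform. After a finite partition of $\varphi$ we obtain

$$\|\langle A\rangle^{-n}e^{-itH}\varphi(H/E)\langle A\rangle^{-n}\|\le C\langle Et\rangle^{-n},\qquad \varphi\in C_c^\infty(0,\infty). \tag{7}$$

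We now turn (7) into a pointwise estimate. For $\mu<2$, let $L=H$. For $\mu\ge2$, let $L$ be any of the operators

$$H_k=-\Delta+k^{-2}V(x/k),\qquad 0<k\le1.$$

In either case $L=-\Delta+W$, with $W\ge0$ and $|\partial^\beta W|\le C_\beta|x|^{-\nu-|\beta|}$, where $\nu=\min(\mu,2)$. Equation (7) holds for $L$ because $A$ commutes with dilations. All constants below are independent of $k$.

With $\rho=\min(|x|,1)$, we have the three bounds

$$\|\langle x\rangle^n\varphi(L/E)\langle x\rangle^{-n}\|\le C(1+E^{-1})^n\|\varphi\|_{C^{n+2}}, \tag{8}$$

$$\|\langle x\rangle^s\rho^{|\beta|}\partial^\beta u\|\le C\sum_{l\le|\beta|}\|\langle x\rangle^sL^lu\|, \tag{9}$$

$$\|\langle x\rangle^su\|_\infty\le C\|\langle x\rangle^s(1+L)^du\|. \tag{10}$$

Here $s$ is real and $\varphi$ is supported in a fixed compact subset of $(0,\infty)$. For (8), write $\varphi(L/E)$ as a Fourier integral of the operators $\cos(r\sqrt{L/E})$, which propagate over a distance at most $|r|/\sqrt E$. Equation (9) is the interior elliptic estimate on balls of radius $\rho/2$. Equation (10) follows from $|e^{-tL}u|\le e^{t\Delta}|u|$, since the kernel of $(1-\Delta)^{-d}$ is bounded and decays exponentially.

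Fix $\chi\in C_c^\infty(1/4,4)$ with $\sum_{l\in\mathbb Z}\chi(4^l\lambda)=1$ for $\lambda>0$, and define

$$[f]_N=\sup_{E>0}\,(E+E^{-1})^N\|\langle x\rangle^N\chi(L/E)f\|.$$

Suppose that all these norms are finite, so that $u=e^{-itL}f$ is a Schwartz function at each time. We claim that there are $N$ and $\delta>0$, independent of $f$, and a function $F$ such that, for $t\ge1$ and all $v\in\mathbb R^d$,

$$\begin{gathered}\big|\,t^{d/2}|u(tv,t)|-F(v)\big|\le Ct^{-\delta}[f]_N,\\ 0\le F(v)\le C\min(|v|,|v|^{-1})^{\delta}\,[f]_N.\end{gathered} \tag{11}$$

To prove this, note that $A^n$ is a linear combination of the operators $x^\beta\partial^\beta$ with $|\beta|\le n$. By (8) and (9), the norm of $\langle A\rangle^nL^l\varphi(L/E)\langle x\rangle^{-n}$ is at most a constant times a power of $E+E^{-1}$. Choose $\varphi=1$ on the support of $\chi$, insert these bounds on both sides of (7), and sum over $E\in4^{\mathbb Z}$. This gives

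$$\|\langle x\rangle^{-n}L^lu(t)\|\le Ct^{-n}[f]_N,\qquad N=N(n,l). \tag{12}$$

Let $0<\epsilon<1$. By (10) and (12), $u$ is smaller than any prescribed power of $1/t$ in $|x|\le2t^{1-\epsilon}$, provided $N$ is large. By (9), so are any prescribed number of its derivatives in $1\le|x|\le2t^{1-\epsilon}$. We normalize $[f]_N=1$.

Outside this region we remove the potential by a phase, as in long-range scattering theory [13]. Fix an irrational $\kappa\in(0,\min(\nu,1))$, and set

$$l_0=\lfloor1/\kappa\rfloor,\qquad \delta=(l_0+1)\kappa-1\in(0,\kappa),\qquad w(v,t)=\zeta(2t^\epsilon v)W(tv).$$

We have $|\partial_v^\beta w|\le Ct^{-\nu+\epsilon(\nu+|\beta|)}$. We can therefore choose $\epsilon$ so that $w=O(t^{-\kappa})$ in $C^{d+l_0+5}$. Define

$$\phi_0=0,\qquad \phi_{l+1}=-\int_1^t\big(w+s^{-2}|\nabla\phi_l|^2\big)\,ds.$$

Induction, with the loss of one derivative per step, gives $\phi_l=O(t^{1-\kappa})$ and $\partial_t(\phi_{l+1}-\phi_l)=O(t^{-(l+1)\kappa})$ for $l\le l_0$. Hence $\phi=\phi_{l_0}$ satisfies

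$$r_0:=\partial_t\phi+t^{-2}|\nabla\phi|^2+w=O(t^{-1-\delta})\quad\text{in }C^{d+3}.$$

Write $\zeta(t^\epsilon v)\,u(tv,t)=t^{-d/2}e^{it|v|^2/4+i\phi}\,a(v,t)$. The Schrödinger equation becomes

$$i\partial_ta=-t^{-2}\Delta a-it^{-2}(2\nabla\phi\cdot\nabla+\Delta\phi)a+r_0a+r_1. \tag{13}$$

The source $r_1$ comes from derivatives of the cutoff and is supported in $t^{1-\epsilon}\le|x|\le2t^{1-\epsilon}$. It is therefore $O(t^{-2})$ in the Sobolev space $H^{d+3}$ when $N$ is large.

The transport coefficient in (13) is real and $O(t^{-1-\kappa})$, so the energy estimate bounds $a$ in $H^{d+3}\subset C^2$ for all $t\ge1$. The initial value at $t=1$ is controlled by (8) and (9). Equation (13) now gives $\|\partial_ta\|_\infty\le Ct^{-1-\delta}$. This proves the first line of (11), with $F=\lim|a|$.

The function $F$ is bounded and Lipschitz, and $F(0)=0$. Since $\||x|u(t)\|\le\||x|f\|+2t\|L^{1/2}f\|$, we also have $\||v|F\|\le C$. Together with the Lipschitz bound, this yields $|v|F(v)^{1+d/2}\le C$. After decreasing $\delta$, the second line of (11) follows.

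We can now prove result (i). Put $\psi_0^k(x)=k^{-\alpha}\psi_0(x/k)$ and $f_k=\chi(H_k)\psi_0^k$. With $L=H_k$,

$$[f_k]_N\le Cm_k,\qquad m_k=\int_{|x|\le2}(k+|x|)^{-\alpha}\,dx. \tag{14}$$

Indeed, $(1-\zeta)\psi_0^k$ is supported in $|x|\le2$ and has $L^1$ norm $O(m_k)$. For this part, write $\chi(L)=[\chi(L)e^L]e^{-L}$ and use the heat kernel bound and (8). For the other part, write $\chi(L)=[\chi(L)L^{-n}]L^n$ and use $L^n(\zeta\psi_0^k)=O(\langle x\rangle^{-\alpha-2n})$.

Set $q=t^{-1/2}$ and decompose $\psi_0=\sum_k\chi(H/k^2)\psi_0$ over $k\in2^{\mathbb Z}q$. The argument with $L^n$ shows that the sum over $k>1$ has bounded norms $[\,\cdot\,]_N$ for $L=H$. By (11) it contributes $O(t^{-d/2})$ to $\psi$. A term with $k\le1$ evolves into

$$T_k(x,t)=k^\alpha\big(e^{-ik^2tH_k}f_k\big)(kx).$$

Equation (10) gives $|T_k|\le Cm_kk^\alpha$. For $k\ge q$, with $v=x/t$, Eq. (11) gives

$$|T_k|\le Cm_kk^{\alpha-d}\,t^{-d/2}\Big[\min\Big(\frac{|v|}k,\frac k{|v|}\Big)^\delta+(k^2t)^{-\delta}\Big].$$

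The bracket has a bounded sum over $k\ge q$. The factor $m_kk^{\alpha-d}$ is bounded for $\alpha>d$ and is $O(\log(2/k))$ for $\alpha=d$. Summation proves the upper bounds in these two cases.

For $\alpha<d$ the numbers $m_k$ are bounded. With $E=k^2t\in4^{\mathbb Z}$ we have

$$t^{\alpha/2}T_k(\sqrt t\,x,t)=e^{-iH_q}\chi(H_q/E)\psi_0^q=O\big(\min(E^{\alpha/2},E^{(\alpha-d)/2})\big) \tag{15}$$

uniformly in $x$ and $t$. This bound is summable in $E$, so it suffices to pass to the limit in finite sums. These have the form $u_q=\varphi(H_q)\psi_0^q$, with a fixed $\varphi\in C_c^\infty(0,\infty)$.

We first show that $H_q\to H_*$ in the strong resolvent sense, which is trivial for $V\equiv0$. For $\lambda>0$, the functions $U_q=(H_q+\lambda)^{-1}f$ are bounded in $H^1$, and so are the integrals $\int q^{-2}V(x/q)|U_q|^2$. A weak limit $U$ therefore satisfies $g_*U/|x|\in L^2$. For $d=1$, the mean of $|U_q|^2$ over $|x|\le q$ is $O(q)$, so also $U(0)=0$. Thus $U$ is in the form domain of $H_*$. Testing against $C_c^\infty(\mathbb R^d\setminus\{0\})$ gives $U=(H_*+\lambda)^{-1}f$. Weak convergence of the resolvents for all $\lambda>0$ implies strong convergence.

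By the heat kernel bound, the operators $\varphi(H_q):L^1+L^2\to L^2$ are uniformly bounded. Moreover $\psi_0^q\to\psi_*$ in $L^1+L^2$ by dominated convergence. Hence $u_q\to u_*=\varphi(H_*)\psi_*$ in $L^2$, and $\liminf\|u_q\|_\infty\ge\|u_*\|_\infty$. For the reverse inequality, (10) bounds $\|H_qu_q\|_\infty$, so that

$$|u_q|\le|e^{-sH_q}u_q|+Cs\le e^{s\Delta}|u_q|+Cs.$$

Letting $q\to0$ and then $s\to0$ gives $\limsup\|u_q\|_\infty\le\|u_*\|_\infty$.

This proves (3), with $\Psi$ defined by the uniformly convergent series $\sum_Ee^{-iH_*}\chi(H_*/E)\psi_*$. The limit is not zero, because $e^{-H_*}\Psi=e^{-iH_*}e^{-H_*}\psi_*$ and the heat semigroup is injective on $L^1+L^2$. Result (i) is established.

We turn to result (ii). For $\mu<2$, a localized state has almost no weight at low energy [6]. We need this fact in the form that $[f]_N$ is bounded by finitely many Schwartz seminorms of $f$.

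To see it, let $\varpi=(\Lambda^2+|x|^2)^{s/2}$. Since $\mu<2$, we have $|\nabla\varpi|^2/\varpi^2\le V/2$ for large $\Lambda$. Integration by parts gives

$$\mathrm{Re}\,\langle\varpi^2u,(H+E)u\rangle\ge\tfrac12\int V|\varpi u|^2.$$

It follows that $\|\langle x\rangle^s(H+E)^{-1}f\|\le C_s\|\langle x\rangle^{s+\mu}f\|$, uniformly in $E>0$. For $E\le1$ write

$$\chi(H/E)=E^n\big[\chi(H/E)(H/E+1)^n\big](H+E)^{-n},$$

and for $E\ge1$ extract $E^{-n}H^n$ instead. Equation (8), with $n$ large, gives the required bound. Thus (11) applies to every Schwartz function.

We now divide the packet into spatial shells

$$\psi_R=\chi(|x|^2/R^2)\,\psi_0,\qquad R\in2^{\mathbb Z}Y(t),\quad R\ge R_0,$$

where $R_0$ is a large constant. The remaining core is bounded in $C_c^\infty$ and contributes $O(t^{-d/2})$. Put $x=Rz$, $t=R^b\tau$ and $e^{-itH}\psi_R=R^{-\alpha}u_R(z,\tau)$. Then

$$ih\,\partial_\tau u_R=(-h^2\Delta+V_R)u_R,\qquad h=R^{\mu/2-1},\quad V_R(z)=R^\mu V(Rz). \tag{16}$$

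The initial data are bounded in $C_c^\infty(\{1/2\le|z|\le2\})$. Distant shells are therefore semiclassical, a feature of slowly decaying potentials also used in [6]. The rays start at rest:

$$\dot X=2P,\qquad \dot P=-\nabla V_R(X),\qquad X(y,0)=y,\quad P(y,0)=0.$$

On bounded time intervals we use Maslov's construction [14]. For a datum $a_0\in C_c^\infty$ and any $n$, it gives a function supported near the rays that solves (16) up to $O(h^n)$, with any fixed number of derivatives. This function is a finite sum over a partition of unity on the manifold $\{(X,P)(y,\tau)\}$.

Where $z$ is a coordinate on this manifold, the corresponding term is $e^{iS/h}$ times a uniformly smooth amplitude, $S$ being the action. Where $(z',p_d)$ are coordinates, with $z=(z',z_d)$, the term is

$$(2\pi h)^{-1/2}\int e^{i(z_dp-G(z',p))/h}\,a_1(z',p;h)\,dp. \tag{17}$$

Here $G_p=z_d$ on the manifold and, apart from the partition function,

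$$|a_1|=|a_0(y)|\,\big|\det\partial(z',p_d)/\partial y\big|^{-1/2}+O(h).$$

The construction is uniform for $R\ge R_0$. Indeed, energy conservation keeps the rays in a region $|z|\ge C^{-1}$, where $V_R\to g|z|^{-\mu}$ with all derivatives. Duhamel's formula in the graph norm of $(1-h^2\Delta+V_R)^d$, followed by the rescaled form of (10), converts the residual into a uniform error. The loss is $h^{-1-d/2}$, which is harmless because $n$ is arbitrary.

Consider first the outer shells, for which $\tau\le\tau_0$ with $\tau_0$ small. The map $y\mapsto X$ is close to the identity, so $\|u_R\|_\infty\le C$. These shells contribute $O(\sum R^{-\alpha})=O(Y^{-\alpha})$ to $\psi$.

The inner shells require control of arbitrarily large $\tau$. Along rays from $1/4\le|y|\le4$ we have $-X\cdot\nabla V_R\ge\frac\mu2V_R$ if $R_0$ is large. Hence

$$\partial_\tau^2|X|^2=8|P|^2-4X\cdot\nabla V_R\ge2\mu V_R(y),$$

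and $|X|\ge C^{-1}\langle\tau\rangle$. Differentiating $\ddot X=-2\nabla V_R(X)$ in $y$ and applying Gronwall's inequality gives, by induction on $|\beta|$,

$$\partial_y^\beta X=O(\langle\tau\rangle),\qquad \partial_y^\beta\ddot X=O(\langle\tau\rangle^{-1-\mu}).$$

The velocities therefore converge as $\tau\to\infty$, uniformly in $R$. On bounded time intervals the rays converge to those of $g|z|^{-\mu}$. Consequently

$$X(y,\tau)/\tau\longrightarrow2\sqrt g\,|y|^{-b}y\quad\text{in }C^\infty\quad\text{as }R,\tau\to\infty.$$

The limit is a diffeomorphism of $\mathbb R^d\setminus\{0\}$. For $\tau\ge\tau_1$ and $R\ge R_0$, both large, $X/\tau$ is thus an embedding of the annulus, and it and its inverse have uniformly bounded derivatives.

At time $\tau_1$ the approximate solution accordingly has the form $e^{iS/h}|J|^{-1/2}B(y)$, where $J=\det\partial_yX$. We keep this form for later times, when $|J|\asymp\tau^d$. Equation (16) becomes

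$$\partial_\tau B=ih\,|J|^{1/2}\Delta_z\big(|J|^{-1/2}B\big).$$

In the variable $y$, the operator multiplying $ih$ has coefficients that are $O(\tau^{-2})$ with all derivatives. After $n$ Picard iterations, $B$ is bounded in $C_c^\infty$, and the residual in (16) is $O(h^{n+2}\tau^{-2})$ in the graph norm used above. This is integrable in $\tau$. Hence, for every $n$,

$$\|u_R(\tau)\|_\infty\le C_n\big(\tau^{-d/2}+h^n\big),\qquad \tau\ge\tau_1. \tag{18}$$

The error in (18) does not decay in time, but (11) removes it. We claim that

$$D(t):=t^{d/2}\|e^{-itH}\psi_R\|_\infty\le CR^{bd/2-\alpha},\qquad t\ge\tau_1R^b. \tag{19}$$

For any fixed $Q$, this follows from (18) when $t\le R^Q$, by taking $n$ large. For $t\ge R^Q$, Eq. (11) gives

$$D(t)\le D(R^Q)+CR^{-Q\delta}[\psi_R]_N.$$

Since $[\psi_R]_N$ grows at most as a fixed power of $R$, a large $Q$ proves (19). Summing over $R_0\le R\le CY$, we find that the inner shells contribute $O(Y^{-\alpha}\log t+t^{-d/2})$.

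There remain the shells with $\tau_0<t/R^b<\tau_1$. Their sum is $\varphi(x/Y)\psi_0$, with a fixed $\varphi\in C_c^\infty(\mathbb R^d\setminus\{0\})$. Taking $\tau_0$ small and $\tau_1$ large makes $\varphi=1$ near the unit sphere. We rescale this sum by (16) with $R=Y$ and call the solution $u$. The time is then the constant $\tau_*=s_*/(2\sqrt g)$, the datum converges in $C_c^\infty$ to $\varphi\psi_*$, and $h\to0$.

The limiting rays are radial. The ray from $y=\varrho\,\omega$ has radius and radial momentum

$$r=\varrho\,\xi(s),\qquad p=\sqrt g\,\varrho^{-\mu/2}\xi'(s),\qquad s=s_*\varrho^{-b}.$$

Thus $\partial_\varrho r=j(s)$ vanishes only at $\varrho=1$, where $r$ takes its strict minimum $\xi_*$. At that point

$$\partial_\varrho^2r=bs_*|j'(s_*)|,\qquad \partial_\varrho p=\sqrt g\,j'(s_*)\ne0. \tag{20}$$

The only caustic is the sphere $|z|=\xi_*$. Outside any fixed neighborhood of this sphere, $u=O(1)$.

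Now let $z\to\xi_*\omega$, and rotate coordinates so that $\omega=e_d$. The only limiting ray through $\xi_*\omega$ starts at $y=\omega$, so a single integral (17) describes $u$ there. By (20), the limiting values at this ray are

$$G_{pp}=0,\qquad G_{ppp}=\frac{\partial_\varrho^2r}{(\partial_\varrho p)^2}=\frac{bs_*}{g|j'(s_*)|}=:G_3,$$

$$|a_1|=|c(\omega)|\,\big(\xi_*^{d-1}\sqrt g\,|j'(s_*)|\big)^{-1/2}.$$

Choose the chart so small that $G_{ppp}$ stays away from zero, and let $p_0(z')$ be the zero of $G_{pp}$. Substitute $p=p_0+h^{1/3}\sigma$. Up to a constant, the phase in (17) becomes

$$\lambda\sigma-\tfrac16G_{ppp}(z',p_0)\,\sigma^3+O(h^{1/3}\sigma^4),\qquad \lambda=h^{-2/3}\big(z_d-G_p(z',p_0)\big).$$

The second derivative of the phase is at least $C^{-1}|\sigma|$ in modulus. By van der Corput's lemma, the region $|\sigma|>T$ contributes $O(T^{-1/2})$ to the $\sigma$-integral, uniformly in $\lambda$. The same holds for the purely cubic phase. On $|\sigma|\le T$ we pass to the limit directly. Letting $T\to\infty$ and inserting the values above, we obtain

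$$h^{1/6}|u(z,\tau_*)|=Kg^{1/12}|c(\omega)|\,\frac{\big|\mathrm{Ai}\big(-(2/G_3)^{1/3}\lambda\big)\big|}{\|\mathrm{Ai}\|_\infty}+o(1), \tag{21}$$

uniformly in $\lambda$.

Any fixed value of $\lambda$ can be reached by the choice of $z_d$. By compactness of the sphere,

$$h^{1/6}\|u(\tau_*)\|_\infty\to Kg^{1/12}\|c\|_\infty.$$

We restore the factor $Y^{-\alpha}$ and use $h^{-1/6}=Y^{(2-\mu)/12}$, which dominates $\log t$. Adding the core and the other shells gives (5), together with the location of the maximum. The lower bound $M\ge C^{-1}t^{-d/2}$ then gives (6). Result (ii) is established.

As an example, consider the packets $\psi_0=c\,(1+|x|^2)^{-\alpha/2}$ with constant $c$, whose one-dimensional version was used in [2]. If $V\equiv0$, or if $\mu>2$ and $d\ge2$, then $H_*=-\Delta$. For $\alpha<d$, the profile is the known function [4]

$$\Psi(x)=\frac{c\,(4i)^{-\alpha/2}}{\Gamma(\alpha/2)}\int_0^1e^{i\lambda|x|^2/4}\,\lambda^{\alpha/2-1}(1-\lambda)^{(d-\alpha)/2-1}\,d\lambda.$$

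Its modulus is largest at the origin, and (3) becomes

$$M(t)\sim|c|\,\frac{\Gamma((d-\alpha)/2)}{\Gamma(d/2)}\,(4t)^{-\alpha/2}.$$

Now place the same packets in the smoothed Coulomb field $V=g(1+|x|^2)^{-1/2}$. Equation (4) is solved by $\xi=\cosh^2\vartheta$ and $s=\vartheta+\sinh\vartheta\cosh\vartheta$. The caustic corresponds to the positive root of

$$\sinh^2\vartheta+3\vartheta\tanh\vartheta=2.$$

The maximum moves outward as $t^{2/3}$ and decays as $t^{-(12\alpha-1)/18}$. This holds for $1/2<\alpha<5/6$ on the line and for $3/2<\alpha<7/3$ in three dimensions. For the one-dimensional packet with $\alpha=3/4$ considered in [2], an arbitrarily weak charge changes $t^{-3/8}$ into $t^{-4/9}$.

We draw two conclusions. The first is that, within the class (1), the exponent $\alpha/2$ survives exactly when the potential decays at least as fast as $|x|^{-2}$. It then depends neither on the shape of the potential nor on the dimension. The limiting problem contains no small semiclassical parameter, in keeping with the remark in [2] that a simple classical picture does not explain the free anomaly.

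The second is that long-range forces produce a different anomaly, which is semiclassical. Inner parts of the tail are accelerated more strongly, overtake the outer parts and form a fold. For $d(2+\mu)/4<\alpha<\alpha_c$ this fold is the only source of slow decay, since our estimates give $\psi=O(t^{-d/2})$ wherever $|x|/Y$ stays away from $\xi_*$.

We have not treated attractive potentials or anisotropic leading tails of $V$. At the borderline $\alpha=d$, $\mu\ge2$, our bounds determine $M(t)$ only up to a logarithm.

---

[1] K. Unnikrishnan, Am. J. Phys. **65**, 526 (1997); **66**, 632 (1998).

[2] F. Lillo and R. N. Mantegna, Phys. Rev. Lett. **84**, 1061 (2000).

[3] R. S. Mendes and C. Anteneodo, arXiv:cond-mat/0003366.

[4] T. Cazenave and F. B. Weissler, Math. Z. **228**, 83 (1998).

[5] M. Miyamoto, arXiv:quant-ph/0404057; J. Martorell, J. G. Muga and D. W. L. Sprung, arXiv:0709.2685; S. Miccichè et al., arXiv:1211.6356; H. Kovařík and F. Truc, arXiv:1403.3624.

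[6] D. R. Yafaev, Commun. Math. Phys. **85**, 177 (1982); S. Nakamura, Commun. Math. Phys. **161**, 63 (1994); H. Mizutani, J. Funct. Anal. **279**, 108789 (2020).

[7] M. Goldberg and W. Schlag, Commun. Math. Phys. **251**, 157 (2004); L. Fanelli, V. Felli, M. A. Fontelos and A. Primo, Commun. Math. Phys. **324**, 1033 (2013).

[8] A. Black, E. Toprak, B. Vergara and J. Zou, arXiv:2309.01313 (repulsive case, radial data); A. Hoshiya and K. Taira, arXiv:2603.29731, and X. Gao, Q. Jia and J. Zhang, arXiv:2609.13639 (attractive case).

[9] J. L. Bona and J.-C. Saut, Chin. Ann. Math. B **31**, 793 (2010).

[10] J.-F. Bony and D. Häfner, Math. Res. Lett. **17**, 303 (2010).

[11] W. Hunziker, I. M. Sigal and A. Soffer, Commun. Partial Differ. Equ. **24**, 2279 (1999), Theorem 1.1 and the remark on local decay following it.

[12] M. Reed and B. Simon, *Methods of Modern Mathematical Physics IV* (Academic Press, 1978), Theorem XIII.58.

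[13] D. R. Yafaev, Theor. Math. Phys. **45**, 992 (1980).

[14] V. P. Maslov and M. V. Fedoriuk, *Semi-Classical Approximation in Quantum Mechanics* (Reidel, 1981).
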